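\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cz}{Calder\'on--Zygmund }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\begin{document}

\title[A short proof of non-homogeneous sparse domination]{A short proof of sparse domination on non-homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sparse domination theorem of Volberg and Zorin-Kranich for \cz operators on upper doubling, geometrically doubling spaces.
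One selection rule produces all the sparse families at once.
The proof needs no grand maximal truncation and no almost everywhere existence of small doubling cells, and it gives the estimate without an exceptional set in the support of the measure.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns pointwise bounds for an $L^2(\mu)$ bounded \cz operator $T$ on a metric space whose measure $\mu$ need not be doubling.
The bounds are sums of averages over sparse families.
A family $\cF$ of sets is \emph{sparse} if one can choose pairwise disjoint measurable sets $E(Q)\subset Q$, $Q\in\cF$, with $\mu(E(Q))\geq\frac12\mu(Q)$.

For Lebesgue measure, Lerner \cite{Ler13} controlled $T$ by such sums in norm and deduced Hyt\"onen's $A_2$ theorem \cite{Hyt12}.
Pointwise control was first obtained in \cite{CR16,LN19}.
Lacey \cite{Lac17} derived it directly from weak type estimates, and his argument was refined and simplified in \cite{HRT17,Ler16,LO20}.
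The general domination principles of \cite{Lor21,LLO22} carry this line of work to spaces of homogeneous type.

For non-doubling measures, Conde-Alonso and Parcet \cite{CP19} used the cells of David and Mattila \cite{DM00} to prove a sparse bound with a maximal function in place of the averages.
Volberg and Zorin-Kranich \cite{VZ18} obtained a bound by averages, Theorem~\ref{thm:main} below.
See \cite{GBMS16} for multilinear operators, \cite{Vil24} for bounds by sparse forms, and \cite{BC25} for a recent discussion of the non-doubling problem.
We know of no proof of Theorem~\ref{thm:main} other than the original one.

That proof runs Lerner's algorithm \cite{Ler16} on a grand maximal truncation of $T$.
Its core is a recursive inequality that leads from a doubling cell to smaller doubling cells, with an inner induction over the non-doubling cells in between.
To start the recursion, the lattice is built around a large doubling ball.
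To end the inner induction, one needs the fact that almost every point lies in arbitrarily small doubling cells \cite[Lemma 5.28]{DM00}.
Finally, returning from the grand maximal truncation to $T$ leaves a maximal function, for which the recursion is run a second time.

We avoid these steps by starting with all cells and discarding some.
The size of the kernel alone bounds the contribution of any single scale by a term of the desired form.
Each sufficiently heavy cell has a good half, and, going from large cells to small ones, we \emph{discard a cell if it touches the good half of an ancestor that has been kept}.
The remaining cells form the sparse families.
At a discarded cell, the truncation radius can be raised in one jump to the scale of the ancestor responsible.
We only estimate differences $T_\epsilon f(x)-T_\delta f(x)$ of truncations at a fixed point.
These telescope exactly, so no maximal function is left over.
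Each involves finitely many scales, so it does not matter whether chains of non-doubling cells end.

\begin{theorem}[Volberg and Zorin-Kranich]
\label{thm:main}
Suppose that $(X,d,\mu)$ is upper doubling and geometrically doubling, that $T$ is a \cz operator bounded on $L^2(\mu)$, and that $\alpha\geq200$.
If $f\in L^1(\mu)$ vanishes outside a bounded set $X'$, then there are sparse families $\cF_0,\cF_1,\dots$ of David--Mattila cells with
\[
T^\sharp f(x)\lesssim_{T,\alpha}
\sum_{n=0}^\infty 100^{-n}\sum_{Q\in\cF_n}
\frac{\int_{30B(Q)}\abs f\dif\mu}{\mu(\alpha B(Q))}\,\1_Q(x)
\]
for every $x\in X'\cap\supp\mu$, and hence for almost every $x\in X'$.
\end{theorem}

The weighted estimates of \cite[Section 4]{VZ18} follow from this statement as they do there.
We quote two results, both also used in \cite{VZ18}: the existence of the cells that appear in the statement, and the weak type $(1,1)$ of $T^\sharp$.

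Several ideas below are borrowed.
Using the weak type bound on doubling cells, and the size of the kernel together with the decay of density on the others, is the idea of \cite{VZ18}.
The decay itself goes back to \cite[Lemma 5.31]{DM00}.
Stopping on level sets of maximal truncations and comparing truncations at nearby points come from \cite{Lac17,HRT17}, and a general telescoping step of a similar kind appears in \cite[Proposition 3.1]{LLO22}.
Our contribution is the rule \eqref{eq:rule} and the direct passage from it to the theorem.

\section{Notation and preliminaries}

\subsection{Upper doubling measures and truncated operators}
Balls are open, and $cB(x,r):=B(x,cr)$.

\begin{defin}[{\cite{Hyt10}}]
A metric space $(X,d)$ is \emph{geometrically doubling} if each ball can be covered by a bounded number of balls of half its radius.
With a Borel measure $\mu$, it is \emph{upper doubling} if
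\[
\mu(B(x,r))\leq\lambda(x,r)\leq C_\lambda\lambda(x,r/2),
\qquad x\in X,\ r>0,
\]
for some constant $C_\lambda$ and some $\lambda:X\times(0,\infty)\to(0,\infty)$ that is nondecreasing in $r$.
\end{defin}

We assume both properties throughout.
Then $X$ is separable, so $W:=\supp\mu$ has full measure.
As usual, after decreasing $\lambda$ we may suppose that $\lambda(x,r)\leq C_\lambda\lambda(y,r)$ when $d(x,y)\leq r$; see \cite[Remark 1.1]{LMY14} or \cite[Proposition 1.3]{HYY12}.
This normalization enters only through Theorem~\ref{thm:weak}.

\begin{defin}
A linear operator $T$ is a \emph{\cz operator} if $Tg(x)=\int K(x,y)g(y)\dif\mu(y)$ for bounded $g$ of bounded support and $x\notin\supp g$, where
\begin{equation}
\label{eq:size}
\abs{K(x,y)}\leq\frac{C_K}{\lambda(x,d(x,y))},\qquad x\neq y,
\end{equation}
and, whenever $d(x,y)>2d(x,x')$,
\begin{equation}
\label{eq:smooth}
\abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}
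\leq\frac{\omega\big(d(x,x')/d(x,y)\big)}{\lambda(x,d(x,y))}.
\end{equation}
Here $\omega$ is an increasing modulus of continuity with $\sum_{j\geq0}\omega(2^{-j})<\infty$.
For $g\in L^1(\mu)$ and $x\in X$ we write
\[
T_\epsilon g(x):=\int_{d(x,y)>\epsilon}K(x,y)g(y)\dif\mu(y),
\qquad
T^\sharp g(x):=\sup_{\epsilon>0}\abs{T_\epsilon g(x)}.
\]
\end{defin}

Summing \eqref{eq:smooth} over annuli, and using \eqref{eq:size} where $d(x,y)=2d(x,x')$, gives H\"ormander's condition
\begin{equation}
\label{eq:horm}
\sup_{x\neq x'}\int_{d(x,y)\geq2d(x,x')}
\big(\abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\big)\dif\mu(y)<\infty.
\end{equation}
The following extension of \cite{NTV98,HLYY12} therefore applies to our kernels.

\begin{theorem}[{\cite[Theorem 1.1(ii)]{LMY14}}]
\label{thm:weak}
If $T$ is bounded on $L^2(\mu)$ and its kernel satisfies \eqref{eq:size} and \eqref{eq:horm}, then $T^\sharp$ is bounded from $L^1(\mu)$ to $L^{1,\infty}(\mu)$.
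\end{theorem}

The maximal operator
\[
Mg(x):=\sup_{z,r\,:\,x\in B(z,r)}\frac1{\lambda(z,r)}\int_{B(z,r)}\abs g\dif\mu
\]
also has weak type $(1,1)$, by the $5r$-covering lemma and the bound $\mu(B(z,5r))\leq C_\lambda^3\lambda(z,r)$.

\subsection{David--Mattila cells}
The cells in Theorem~\ref{thm:main} are those of \cite[Theorem 3.2]{DM00}, taken in a geometrically doubling metric space as in \cite{VZ18}.
For parameters $C_0>1$ and $A_0>5000C_0$, they form countable Borel partitions $\cD_0,\cD_1,\dots$ of $W$, each refining the previous one.
For $Q\in\cD_k$ put $\ell(Q):=A_0^{-k}$.
We use only the following two properties.
\begin{itemize}
\item[(D1)] Each cell $Q$ has a ball $B(Q)=B(z_Q,r(Q))$ with $z_Q\in W$,
\[
\ell(Q)\leq r(Q)\leq C_0\ell(Q),\qquad W\cap B(Q)\subset Q\subset28B(Q).
\]
\item[(D2)] Either $Q$ is \emph{doubling}, meaning that $\mu(100B(Q))\leq C_0\mu(B(Q))$, or else $r(Q)=\ell(Q)$ and
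\[
\mu(100B(Q))\leq C_0^{-s}\mu(100^{s+1}B(Q)),
\qquad s:=\lfloor\log_{100}C_0\rfloor.
\]
\end{itemize}
Cells of different generations count as different, even if they coincide as sets.
A cell is not its own ancestor or descendant.
We work in $\cD:=\bigcup_{k\geq1}\cD_k$, so that every $Q\in\cD$ has a parent $\hat Q$.

Put $\Lambda:=C_\lambda^{\lceil\log_2A_0\rceil}$, so that $\lambda(x,A_0r)\leq\Lambda\lambda(x,r)$.
We fix parameters with
\begin{equation}
\label{eq:param}
A_0\geq\alpha C_0,\qquad C_0^{s}\geq100\Lambda.
\end{equation}
For instance, take $A_0=C_0^N$ with any fixed $N\geq2$ and $C_0$ large.
Then $\Lambda$ grows at most like a fixed power of $C_0$, whereas $s\to\infty$.

As in \cite{VZ18}, the unit of length is adapted to $X'$.
Before taking the cells we multiply the metric by a constant so that
\begin{equation}
\label{eq:unit}
\diam X'\leq A_0^{-1}.
\end{equation}
With $\lambda$ rescaled accordingly, this changes neither $T^\sharp$ nor any of the constants above.
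Implicit constants may depend on $T$, $\alpha$, $C_0$, $A_0$, and the doubling constants of the space, but not on $f$ or $X'$.

\section{Sparse domination}

Fix $f$ as in Theorem~\ref{thm:main}, and write
\[
f_Q:=f\1_{30B(Q)},\qquad A(f,Q):=\frac{\norm{f_Q}_{L^1(\mu)}}{\mu(\alpha B(Q))}.
\]

\subsection{Truncations at nearby points}

\begin{lemma}
\label{lem:near}
If $x,x'\in Q\in\cD$, $\epsilon\geq\ell(Q)/A_0$, and $g\in L^1(\mu)$, then
\[
\abs{T_\epsilon g(x)}\lesssim T^\sharp g(x')+Mg(x').
\]
\end{lemma}

\begin{proof}
Let $r:=56C_0A_0\epsilon$, so that $d(x,x')\leq r$.
If $d(x',y)>3r$, then $d(x,y)>2r>\epsilon$ and \eqref{eq:smooth} applies.
All other $y$ lie in $B(x,5r)$.
Hence $\abs{T_\epsilon g(x)-T_{3r}g(x')}$ is at most
\[
\frac{C_K}{\lambda(x,\epsilon)}\int_{B(x,5r)}\abs g\dif\mu
+\sum_{j\geq1}\frac{\omega(2^{-j})}{\lambda(x,2^jr)}\int_{B(x,2^{j+1}r)}\abs g\dif\mu.
\]
All these balls contain $x'$, so this expression is $\lesssim Mg(x')$.
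\end{proof}

\subsection{Heavy and light cells}
Let $m(Q):=\mu(100B(Q))$.
Call $Q\in\cD$ \emph{light} if $m(Q)\leq m(\hat Q)/(100\Lambda)$, and \emph{heavy} otherwise.
We count consecutive light cells by setting
\[
n(Q):=
\begin{cases}
0&\text{if $Q$ is heavy or $Q\in\cD_0$},\\
n(\hat Q)+1&\text{if $Q$ is light}.
\end{cases}
\]

\begin{lemma}
\label{lem:mass}
Let $x\in Q\in\cD$.
\begin{enumerate}
\item[(a)] If $Q$ is heavy, then $\mu(\alpha B(Q))\lesssim\mu(Q)$.
\item[(b)] In all cases, $\mu(\alpha B(Q))\lesssim100^{-n(Q)}\lambda(x,\ell(Q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1) we have $B(z_Q,A_0\ell(Q))\subset100B(\hat Q)$.
By \eqref{eq:param}, the ball on the left contains $\alpha B(Q)$, so $\mu(\alpha B(Q))\leq m(\hat Q)$.
If $Q$ is not doubling, that ball also contains $100^{s+1}B(Q)$, so $m(Q)\leq C_0^{-s}m(\hat Q)$ and $Q$ is light.
Thus a heavy cell is doubling, and (a) follows from
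\[
m(\hat Q)<100\Lambda\,m(Q)\leq100\Lambda C_0\,\mu(Q).
\]

For cells $P\ni x$ consider the ratio $m(P)/\lambda(x,\ell(P))$.
It is bounded, because $100B(P)\subset B(x,128C_0\ell(P))$, and it drops by a factor of at least $100$ on passing to a light child.
It is therefore $\lesssim100^{-n(P)}$.
Taking $P=\hat Q$ gives (b), since $n(\hat Q)\geq n(Q)-1$.
\end{proof}

\subsection{The selection rule}
For light $R\in\cD$ let $G(R):=\varnothing$.
For heavy $R\in\cD$ let
\[
G(R):=\{x\in R:\ T^\sharp f_R(x)+Mf_R(x)\leq C_1A(f,R)\}.
\]
In the heavy case the weak type bounds give $\mu(R\setminus G(R))\lesssim C_1^{-1}\mu(\alpha B(R))$; if $A(f,R)=0$, then simply $G(R)=R$.
By Lemma~\ref{lem:mass}(a) we can fix $C_1\lesssim1$ so that
\begin{equation}
\label{eq:half}
\mu(R\setminus G(R))\leq\tfrac12\mu(R)\qquad\text{for all heavy }R.
\end{equation}
Define $\cS\subset\cD$, one generation after another, by
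\begin{equation}
\label{eq:rule}
Q\in\cS\iff Q\cap G(R)=\varnothing\text{ for every ancestor $R\in\cS$ of $Q$}.
\end{equation}
In particular $\cD_1\subset\cS$.

\begin{lemma}
\label{lem:sparse}
For each $n\geq0$ the family $\cF_n:=\{Q\in\cS:n(Q)=n\}$ is sparse.
\end{lemma}

\begin{proof}
Let $Q\in\cF_n$.
Follow each descending chain of cells from $Q$ to its first heavy cell, if it has one, and let $\cH$ be the family of cells so found.
Thus $\cH=\{Q\}$ if $n=0$.
The cells $R\in\cH$ are pairwise disjoint.
They belong to $\cS$, since $Q$ does and every ancestor of $R$ is either light or an ancestor of $Q$.
By \eqref{eq:half}, the set
\[
E(Q):=Q\setminus\bigcup_{R\in\cH}\big(R\setminus G(R)\big)
\]
has measure at least $\frac12\mu(Q)$.

Any descendant $P\in\cF_n$ of $Q$ is a descendant of some $R\in\cH$.
This is clear for $n=0$.
For $n\geq1$ the cell $P$ is light, and the chain from $Q$ to $P$ must contain a heavy cell, as otherwise $n(P)>n(Q)$.
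Now \eqref{eq:rule} gives $P\subset R\setminus G(R)$, so $P$ misses $E(Q)$.
Hence the sets $E(Q)$, $Q\in\cF_n$, are pairwise disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $x\in X'\cap W$.
By \eqref{eq:unit} we have $T_\epsilon f(x)=0$ for $\epsilon\geq A_0^{-1}$.
We claim that for every $0<\epsilon<A_0^{-1}$ there is a cell $R\in\cS$ with $x\in R$, $\ell(R)>\epsilon$, and
\begin{equation}
\label{eq:jump}
\abs{T_\epsilon f(x)-T_{\ell(R)}f(x)}\lesssim100^{-n(R)}A(f,R).
\end{equation}
The difference on the left is an integral over $\{y:\epsilon<d(x,y)\leq\ell(R)\}$, which is contained in $30B(R)$.
We may therefore replace $f$ by $f_R$ in it.

Let $Q\in\cD$ be the cell with $x\in Q$ and $\ell(Q)/A_0\leq\epsilon<\ell(Q)$.
If $Q\in\cS$, take $R=Q$.
By \eqref{eq:size} and Lemma~\ref{lem:mass}(b), the left side of \eqref{eq:jump} is at most
\[
\frac{C_K\norm{f_Q}_{L^1(\mu)}}{\lambda(x,\epsilon)}
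\leq C_K\Lambda\,\frac{\mu(\alpha B(Q))}{\lambda(x,\ell(Q))}\,A(f,Q)
\lesssim100^{-n(Q)}A(f,Q).
\]
If $Q\notin\cS$, then \eqref{eq:rule} provides an ancestor $R\in\cS$ and a point $x'\in Q\cap G(R)$.
This $R$ is heavy, so $n(R)=0$.
Lemma~\ref{lem:near}, applied on $Q$ with the radii $\epsilon$ and $\ell(R)$, gives
\[
\abs{T_\epsilon f_R(x)}+\abs{T_{\ell(R)}f_R(x)}
\lesssim T^\sharp f_R(x')+Mf_R(x')\leq C_1A(f,R).
\]
This proves the claim.

Apply the claim again with $\ell(R)$ in place of $\epsilon$, and so on.
The radii increase strictly through the numbers $A_0^{-k}$, $k\geq1$.
So no cell is used twice, and after finitely many steps we reach the radius $A_0^{-1}$, where the truncation vanishes.
Adding the estimates \eqref{eq:jump}, we obtain
\[
\abs{T_\epsilon f(x)}
\lesssim\sum_{R\in\cS}100^{-n(R)}A(f,R)\1_R(x)
=\sum_{n=0}^\infty100^{-n}\sum_{R\in\cF_n}A(f,R)\1_R(x).
\]
The families $\cF_n$ depend on neither $x$ nor $\epsilon$, and they are sparse by Lemma~\ref{lem:sparse}.
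Taking the supremum over $\epsilon$ finishes the proof.
\qed

\begin{thebibliography}{GBMS16}

\bibitem[BC25]{BC25}
F.~Ballesta-Yag\"ue and J.~M. Conde-Alonso,
\emph{Sparse domination via the Calder\'on--Zygmund decomposition: the example of Dini-smooth kernels},
arXiv:2509.07659.

\bibitem[CP19]{CP19}
J.~M. Conde-Alonso and J.~Parcet,
\emph{Nondoubling Calder\'on--Zygmund theory: a dyadic approach},
J. Fourier Anal. Appl. \textbf{25} (2019). arXiv:1604.03711.

\bibitem[CR16]{CR16}
J.~M. Conde-Alonso and G.~Rey,
\emph{A pointwise estimate for positive dyadic shifts and some applications},
Math. Ann. \textbf{365} (2016), 1111--1135.

\bibitem[DM00]{DM00}
G.~David and P.~Mattila,
\emph{Removable sets for Lipschitz harmonic functions in the plane},
Rev. Mat. Iberoam. \textbf{16} (2000), 137--215.

\bibitem[GBMS16]{GBMS16}
A.~Ghosh, A.~Bhojak, P.~Mohanty, and S.~Shrivastava,
\emph{Sharp weighted estimates for multi-linear Calder\'on--Zygmund operators on non-homogeneous spaces},
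arXiv:1609.08995.

\bibitem[HLYY12]{HLYY12}
T.~Hyt\"onen, S.~Liu, Da.~Yang, and Do.~Yang,
\emph{Boundedness of Calder\'on--Zygmund operators on non-homogeneous metric measure spaces},
Canad. J. Math. \textbf{64} (2012), 892--923.

\bibitem[HRT17]{HRT17}
T.~Hyt\"onen, L.~Roncal, and O.~Tapiola,
\emph{Quantitative weighted estimates for rough homogeneous singular integrals},
Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem[Hyt10]{Hyt10}
T.~Hyt\"onen,
\emph{A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa},
Publ. Mat. \textbf{54} (2010), 485--504.

\bibitem[Hyt12]{Hyt12}
T.~Hyt\"onen,
\emph{The sharp weighted bound for general Calder\'on--Zygmund operators},
Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

\bibitem[HYY12]{HYY12}
T.~Hyt\"onen, Da.~Yang, and Do.~Yang,
\emph{The Hardy space $H^1$ on non-homogeneous metric spaces},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 9--31.

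\bibitem[Lac17]{Lac17}
M.~T. Lacey,
\emph{An elementary proof of the $A_2$ bound},
Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem[Ler13]{Ler13}
A.~K. Lerner,
\emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators},
J. Anal. Math. \textbf{121} (2013), 141--161.

\bibitem[Ler16]{Ler16}
A.~K. Lerner,
\emph{On pointwise estimates involving sparse operators},
New York J. Math. \textbf{22} (2016), 341--349.

\bibitem[LLO22]{LLO22}
A.~K. Lerner, E.~Lorist, and S.~Ombrosi,
\emph{Operator-free sparse domination},
Forum Math. Sigma \textbf{10} (2022). arXiv:2106.16202.

\bibitem[LMY14]{LMY14}
S.~Liu, Y.~Meng, and D.~Yang,
\emph{Boundedness of maximal Calder\'on--Zygmund operators on non-homogeneous metric measure spaces},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 567--589. arXiv:1308.5796.

\bibitem[LN19]{LN19}
A.~K. Lerner and F.~Nazarov,
\emph{Intuitive dyadic calculus: the basics},
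Expo. Math. \textbf{37} (2019). arXiv:1508.05639.

\bibitem[LO20]{LO20}
A.~K. Lerner and S.~Ombrosi,
\emph{Some remarks on the pointwise sparse domination},
J. Geom. Anal. \textbf{30} (2020). arXiv:1901.00195.

\bibitem[Lor21]{Lor21}
E.~Lorist,
\emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type},
J. Geom. Anal. \textbf{31} (2021). arXiv:1907.00690.

\bibitem[NTV98]{NTV98}
F.~Nazarov, S.~Treil, and A.~Volberg,
\emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces},
Internat. Math. Res. Notices (1998), no.~9, 463--487.

\bibitem[Vil24]{Vil24}
P.~Villarroya,
\emph{Sparse domination of singular bilinear forms on non-homogeneous spaces},
arXiv:2401.13130.

\bibitem[VZ18]{VZ18}
A.~Volberg and P.~Zorin-Kranich,
\emph{Sparse domination on non-homogeneous spaces with an application to $A_p$ weights},
Rev. Mat. Iberoam. \textbf{34} (2018), 1401--1414. arXiv:1606.03340.

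\end{thebibliography}

\end{document}
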